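\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\G{\mathscr{G}}
\newcommand\J{\mathscr{J}}
\newcommand\B{\mathscr{B}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fm{\mathfrak{m}}
\newcommand\ft{\mathfrak{t}}
\newcommand\fs{\mathfrak{s}}
\newcommand\Oh{\widehat{\mathscr{O}}}
\newcommand\rmd{\mathrm{d}}
\newcommand\rmi{\mathrm{i}}

\title{Sharp differential Galois obstructions for non-commutative and partial integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

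\begin{document}
\maketitle

\begin{abstract}
We determine all sequences of groups which occur as identity components of the
differential Galois groups of the variational equations of orders $1,2,\ldots$
of a Hamiltonian system meromorphically integrable in the non-commutative
sense. The list depends only on the dimension of the common levels of the first
integrals, and it becomes strictly smaller when this dimension decreases. Hence
differential Galois theory does distinguish non-commutative integrability from
Liouville integrability. The necessary conditions follow from bounds on the
rank, the centre and the dimension of the Galois groups which hold for an
arbitrary family of meromorphic first integrals. These bounds are attained in
all orders simultaneously.

\noindent MSC 37J30, 70H06, 34M15
\end{abstract}

\section{Introduction}

First integrals of a Hamiltonian system restrict the branching of its solutions
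in complex time. S.~L.~Ziglin \cite{Z} expressed this restriction through the
monodromy group of the variational equations along a particular solution. Later
the monodromy group was replaced by the differential Galois group
\cite{BCRS,MR}, and J.~J.~Morales-Ruiz and J.-P.~Ramis \cite{MR} proved that
Liouville integrability forces the identity component of this group to be
Abelian. A.~J.~Maciejewski and M.~Przybylska \cite{MP} obtained the same
conclusion for systems which are holomorphically integrable in the
non-commutative sense. They inferred that the two kinds of integrability have
the same differential Galois obstructions. To discuss this question we first
fix the setting.

Let $(M,\omega)$ be a connected complex symplectic manifold of dimension $2n$,
with Poisson tensor $\Lambda$. The Hamiltonian vector field of a function $h$
is given by $X_h[f]=\{f,h\}=\Lambda(\rmd f,\rmd h)$. For a holomorphic
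function $H$ consider the system
\begin{equation}
\label{eq:ham}
 \frac{\rmd x}{\rmd t}=X_H(x),\qquad x\in M,\quad t\in\C,
\end{equation}
its local flow $\varphi^t$, a non-equilibrium phase curve $\Gamma$, and a
point $o\in\Gamma$. We regard $\Gamma$ as a Riemann surface. The field
$K=\mathscr{M}(\Gamma)$ of its meromorphic functions is a differential field
with derivation $\rmd/\rmd t$.

Let $\J^\ell$ be the vector bundle over $\Gamma$ whose fibre $\J^\ell_x$
consists of the $\ell$-jets at $x$ of holomorphic functions on $M$. The
transport $f\mapsto f\circ\varphi^{-t}$ defines a linear connection on
$\J^\ell$. This is the dual form of the variational equations of order $\ell$,
see \cite{MRS,AZ}. We denote its differential Galois group over $K$ by
$\G_\ell\subset\mathrm{GL}(\J^\ell_o)$, the identity component by
$\G_\ell^\circ$, and the Lie algebra by $\fg_\ell$. The group $\G_0$ is
trivial, and $\G_1\subset\mathrm{Sp}(2n,\C)$ is the group of the usual
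variational equations. The group of the normal variational equations, which
are induced on $\ker\rmd H/\C X_H$, is denoted by $\G_{\mathrm N}$.

The strongest general obstruction to integrability is due to Morales-Ruiz,
Ramis and Sim\'o \cite{MRS} in the Liouville case, see also \cite{Ca}. It was
extended by M.~Ayoul and N.~T.~Zung \cite{AZ} to a class of vector fields which
includes the non-commutatively integrable ones.

\begin{theorem}[\cite{MRS,AZ}]
\label{thm:known}
If system~\eqref{eq:ham} is meromorphically integrable near $\Gamma$, in the
Liouville or in the non-commutative sense, then all the groups
$\G_\ell^\circ$ are Abelian.
\end{theorem}

We shall treat complete and incomplete families of first integrals together.

\begin{definition}
\label{def:type}
System~\eqref{eq:ham} has \emph{first integrals of type $(k,r)$} near $\Gamma$
if it has $k$ functionally independent first integrals $F_1,\ldots,F_k$,
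meromorphic in a connected neighbourhood of $\Gamma$, such that the matrix
$[\{F_i,F_j\}]$ has generic rank $2r$. We put
\begin{equation}
\label{eq:md}
 m:=2n-k,\qquad \delta:=n-k+r .
\end{equation}
If $\delta=0$, the system is called \emph{integrable in the non-commutative
sense with levels of dimension $m$}.
\end{definition}

\begin{remark}
A generic common level of the $F_i$ has dimension $m$, and $\omega$ has
generic rank $2\delta$ on it. So $\delta\geq0$, and $\delta=0$ means that the
levels are isotropic. The condition $\delta=0$ is the completeness condition
of Mishchenko and Fomenko \cite{MF}, which is also used in \cite{MP}. Unlike
\cite{MP}, we require neither that the $F_i$ be holomorphic, nor that their
brackets be functions of $F_1,\ldots,F_k$. The integrals may be dependent,
infinite or indeterminate along $\Gamma$. Liouville integrability is the case
$\delta=0$, $m=n$, and maximal super-integrability is the case $m=1$.
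\end{remark}

\begin{remark}
\label{rem:bar}
In applications one often adds equilibria and points at infinity to $\Gamma$.
Suppose that $M$ is open in a complex manifold $\overline M$, that $\Gamma$ is
the complement of a discrete set in a Riemann surface $\overline\Gamma$, and
that $\Gamma\to M$ extends to a holomorphic map
$\overline\Gamma\to\overline M$. If $\Lambda$, $H$ and the $F_i$ are
meromorphic near the image of $\overline\Gamma$, one can take
$K=\mathscr{M}(\overline\Gamma)$. All our necessary conditions are proved for
this choice of $K$ as well, and irregular singular points are allowed.
\end{remark}

The conclusion of Theorem~\ref{thm:known} does not depend on the number of
first integrals. The results known to us which do take this number into
account concern the first variational equations. By the Ziglin lemma, $\G_1$
has $k$ independent rational invariants \cite{Z,BCRS}. Maciejewski, Przybylska
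and Yoshida \cite{MPY} showed that $\G_{\mathrm N}$ is finite when $m=1$.
Conditions for partial integrability and super-integrability of homogeneous
potentials are given in \cite{MPY2,MP2}. The dimension of the groups $\G_\ell$
with $\ell>1$ was used by G.~Casale and J.-A.~Weil \cite{CW} for another
purpose, namely to prove the irreducibility of second order equations.

Our aim is to find the optimal restrictions, in every order. Recall that the
rank of a linear algebraic group is the dimension of its maximal tori. For
$0\leq s<m$ define integers $N_d(m,s)$ by
\begin{equation}
\label{eq:N}
 \sum_{d\geq0}N_d(m,s)\,\tau^d=\frac{1}{(1-\tau)^{m-s}(1-\tau^2)^{s}} .
\end{equation}
Thus $N_d(m,s)$ counts the monomials of weight $d$ in $m-s$ variables of
weight one and $s$ variables of weight two.

\begin{theorem}
\label{thm:main}
Assume that system~\eqref{eq:ham} has first integrals of type $(k,r)$ near
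$\Gamma$. Let $a$ be the rank of $\G_1$, and put $s:=\max\{a-\delta,0\}$. Then
$s<m$, and for every $\ell\geq1$ the following statements hold.
\begin{enumerate}
\item[\textup{(i)}] The rank of $\G_\ell$ equals $a$, and $a\leq n-r-1$.
\item[\textup{(ii)}] The centre of $\G_\ell^\circ$ contains a torus of
dimension $s$. In particular, the semisimple rank of $\G_\ell^\circ$ is at
most $\delta$. If $\delta=0$, then $\G_\ell^\circ$ is Abelian.
\item[\textup{(iii)}] $\dim\G_\ell-\dim\G_{\ell-1}\leq N_{\ell+1}(m,s)$.
\item[\textup{(iv)}] $\dim\G_{\mathrm N}\leq s+\frac12(m-s)(m-s-1)$.
\end{enumerate}
\end{theorem}

The last sentence of (ii) is Theorem~\ref{thm:known}, and the case $m=1$ of
(iv) is the theorem of \cite{MPY}. For integrable systems we obtain a complete
classification.

\begin{theorem}
\label{thm:class}
Let $1\leq m\leq n$. If system~\eqref{eq:ham} is integrable near $\Gamma$ in
the non-commutative sense with levels of dimension $m$, then
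\begin{equation}
\label{eq:groups}
 \G_\ell^\circ\simeq(\C^\star)^a\times\C^{b_\ell}
 \quad\text{for all}\quad\ell\geq1,
\end{equation}
where
\begin{equation}
\label{eq:list}
\begin{gathered}
 0\leq a\leq m-1,\qquad 0\leq b_1\leq\tfrac12(m-a)(m-a+1),\\
 0\leq b_\ell-b_{\ell-1}\leq N_{\ell+1}(m,a)\quad\text{for}\quad\ell\geq2 .
\end{gathered}
\end{equation}
Conversely, let integers $a,b_1,b_2,\ldots$ satisfy~\eqref{eq:list}. Then
there exist an entire Hamiltonian on $\C^{2n}$, integrable in the
non-commutative sense with entire first integrals and levels of dimension $m$,
and a phase curve $\Gamma$, such that~\eqref{eq:groups} holds over
$\mathscr{M}(\Gamma)$. If the sequence $(b_\ell)$ is bounded, the Hamiltonian
and the integrals can be chosen polynomial.
\end{theorem}

So~\eqref{eq:list} exhausts the restrictions which non-commutative
integrability imposes on the isomorphism classes of the groups
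$\G_\ell^\circ$. As far as we know, this is new even for Liouville
integrability. For $m<n$ the list is strictly smaller than the Liouville one,
already for $\ell=1$. The theorem does not say that every system whose groups
are on the list is integrable; for sufficient conditions see \cite{Co}.

Theorem~\ref{thm:main} is sharp for incomplete families too. Note that $k>2r$
whenever $H$ is one of the $F_i$.

\begin{theorem}
\label{thm:sharp}
Let $0\leq 2r<k<n+r$ and $\delta\leq a\leq n-r-1$. There exist a polynomial
Hamiltonian on $\C^{2n}$ with polynomial first integrals of type $(k,r)$, and
a phase curve $\Gamma$, with the following properties over
$\mathscr{M}(\Gamma)$. For every $\ell\geq1$ the group $\G_\ell^\circ$ has rank
$a$ and semisimple rank $\delta$, and equality holds in \textup{(iii)} and
\textup{(iv)} of Theorem~\ref{thm:main}.
\end{theorem}

The three theorems are proved in the three sections which follow.

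\section{Proof of Theorem~\ref{thm:main}}

We need three lemmas. The first realises all the algebras $\fg_\ell$ by formal
Hamiltonians, the second bounds the number of independent Hamiltonians among
them, and the third converts this into a bound on linear dimension. The idea
of passing to formal Hamiltonians which commute with the first integrals comes
from \cite{MRS}. We give a proof in the form which we need.

We use two standard facts of Picard--Vessiot theory, see
\cite[Chapter~2]{PS}. First, in tensor constructions on a connection, the
horizontal subbundles defined over $K$ have fibres stable under the Galois
group, and the horizontal morphisms defined over $K$ are equivariant. Second,
the Galois group of a connection maps onto the Galois group of any quotient
connection.

Let $\Oh$ be the ring of formal power series at $o$, written in Darboux
coordinates, and let $\fm$ be its maximal ideal. The \emph{initial form} of a
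non-zero $h\in\Oh$ is its lowest non-zero homogeneous term. It is a polynomial
on the symplectic vector space $V=T_oM$.

\begin{lemma}
\label{lem:formal}
There is a Lie subalgebra $\fh\subset\fm^2$, with respect to the Poisson
bracket, which has the following properties.
\begin{enumerate}
\item[\textup{(a)}] For each $\ell\geq0$, the action of $X_h$ on
$\J^\ell_o=\Oh/\fm^{\ell+1}$ defines a surjection $\fh\to\fg_\ell$ with kernel
$\fh\cap\fm^{\ell+2}$.
\item[\textup{(b)}] $\{F,h\}=0$ for every $h\in\fh$ and every meromorphic
first integral $F$.
\item[\textup{(c)}] Every maximal torus $T\subset\G_1$ is the isomorphic image
of maximal tori $T_\ell\subset\G_\ell$, $\ell\geq1$, such that some Abelian
subalgebra $\widehat\ft\subset\fh$ is mapped bijectively onto the Lie algebra
of each $T_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The truncation, the product and the Poisson bracket define horizontal morphisms
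\[
 \J^{\ell+1}\to\J^\ell,\qquad \J^\ell\otimes\J^\ell\to\J^\ell,\qquad
 \J^{\ell+1}\otimes\J^{\ell+1}\to\J^\ell ,
\]
all defined over $K$. Hence $\G_\ell$ acts on $\J^\ell_o$ by algebra
automorphisms, and the maps $\G_{\ell+1}\to\G_\ell$ are onto. The projective
limit $\fg$ of the $\fg_\ell$ therefore maps onto each $\fg_\ell$. An element
$D\in\fg$ is a continuous derivation of both the product and the bracket of
$\Oh$, and it acts as zero on $\Oh/\fm$. So $D$ is a formal symplectic vector
field vanishing at $o$. By the formal Poincar\'e lemma, $D=X_h$ for a unique
$h\in\fm^2$. Let $\fh$ be the set of these $h$. The field $X_h$ acts as zero on
$\Oh/\fm^{\ell+1}$ exactly when $h\in\fm^{\ell+2}$. This proves (a).

Write locally $F=A/B$, where $A$ and $B$ are holomorphic and coprime at every
point. The pair $(A,B)$ is unique up to a common invertible factor. Hence the
subspaces
\[
 \mathscr{R}^\ell_x:=\{(uA,uB)\bmod\fm_x^{\ell+1}\mid u\in\J^\ell_x\}
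 \subset\J^\ell_x\oplus\J^\ell_x
\]
are well defined. Since $F\circ\varphi^t=F$, the transport along $\Gamma$
carries them to one another, so they form a horizontal subbundle. In the
setting of Remark~\ref{rem:bar}, near an added point this subbundle is the
image of a holomorphic bundle map, and so it extends holomorphically to
$\overline\Gamma$. In both settings it is defined over $K$, and
$\mathscr{R}^\ell_o$ is stable under $\fg_\ell$. Thus for $D\in\fg$ we have
$(DA,DB)\equiv u_\ell\,(A,B)$ modulo $\fm^{\ell+1}$, with some $u_\ell\in\Oh$.
It follows that $B\,DA-A\,DB\in\fm^{\ell+1}$ for all $\ell$. Hence $DF=0$,
which is (b).

For $\ell\geq1$ the kernel of $\G_{\ell+1}\to\G_\ell$ acts trivially on
$\fm/\fm^2$, hence on all $\fm^j/\fm^{j+1}$, and so it is unipotent. By
\cite[11.14]{B}, a maximal torus $T_\ell$ of $\G_\ell$ is the image of a
maximal torus $T_{\ell+1}$ of $\G_{\ell+1}$. The map $T_{\ell+1}\to T_\ell$ is
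an isomorphism, because a torus has no non-trivial unipotent elements. We start
from $T_1=T$ and take for $\widehat\ft$ the Hamiltonians of the projective
limit of the Lie algebras of the $T_\ell$.
\end{proof}

For $d\geq2$ let $L_d$ be the image of $\fh\cap\fm^d$ in $\fm^d/\fm^{d+1}$.
Its non-zero elements are the initial forms of degree $d$ of elements of $\fh$.
By Lemma~\ref{lem:formal}, $L_2$ is the space of quadratic Hamiltonians of
$\fg_1$, and
\begin{equation}
\label{eq:Ld}
 \dim\G_\ell-\dim\G_{\ell-1}=\dim L_{\ell+1},\qquad
 \{L_d,L_e\}\subset L_{d+e-2}.
\end{equation}
As $o$ is not an equilibrium, the initial form of $H-H(o)$ is the non-zero
linear form $E:=\rmd H(o)$. It is fixed by $\G_1$, because the jet of $H$ is a
horizontal section defined over $K$.

\begin{lemma}
\label{lem:ranks}
Assume that the system has first integrals of type $(k,r)$. Let
$h_1,\ldots,h_q$ be non-zero elements of $\fh+\C\,(H-H(o))$, with initial
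forms $f_1,\ldots,f_q$.
\begin{enumerate}
\item[\textup{(a)}] If the $f_i$ are algebraically independent, then
$q\leq m$. If, in addition, the $h_i$ commute, then $q\leq n-r$.
\item[\textup{(b)}] The matrices $[\{h_i,h_j\}]$ and $[\{f_i,f_j\}]$ have rank
at most $2\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the $2n$-dimensional space of one-forms over the field of fractions
of $\Oh$, with the non-degenerate skew form $\Lambda$. The span $W$ of
$\rmd F_1,\ldots,\rmd F_k$ has dimension $k$, and $\dim(W\cap W^\perp)=k-2r$.
Hence $\dim W^\perp=m$, and the rank of $\Lambda$ on $W^\perp$ is
$m-(k-2r)=2\delta$. An isotropic subspace of $W^\perp$ has dimension at most
$(k-2r)+\delta=n-r$. By Lemma~\ref{lem:formal}(b), and because $\{F_j,H\}=0$,
all the $\rmd h_i$ belong to $W^\perp$.

It remains to pass to initial forms. Let $d_i=\deg f_i$. The term of degree
$\sum(d_i-1)$ in a $q\times q$ minor of the Jacobian matrix of the $h_i$ is the
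corresponding minor for the $f_i$. So, if the $f_i$ are algebraically
independent, the $\rmd h_i$ are linearly independent, and (a) follows.
Similarly, take the minor of $[\{h_i,h_j\}]$ with rows in a set $I$ and columns
in a set $I'$. Its term of degree
$\sum_{i\in I}(d_i-1)+\sum_{j\in I'}(d_j-1)$ is the corresponding minor of
$[\{f_i,f_j\}]$. This gives (b).
\end{proof}

The next lemma is the key step. Counting leading exponents is a standard method
of computing Hilbert functions, see e.g.\ \cite{KK}. Here the point is that
each Hamiltonian of a torus accounts for a variable of weight two, while the
linear form $E$ allows us to bound every degree separately.

\begin{lemma}
\label{lem:key}
Let $S\subset\mathrm{Sp}(V)$ be a torus of dimension $s\geq0$, and let $\fs$
be the space of quadratic Hamiltonians of its Lie algebra. Let $E\neq0$ be an
$S$-invariant linear form, and let $L$ be a vector space of $S$-invariant
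homogeneous polynomials of degree $d$. Assume that the set
$\{E\}\cup\fs\cup L$ contains at most $m$ algebraically independent elements.
Then $s<m$ and
\[
 \dim L\leq N_d(m,s).
\]
If $d=2$, the restrictions of the elements of $L$ to $\ker E$ form a space of
dimension at most $s+\frac12(m-s)(m-s-1)$.
\end{lemma}

\begin{proof}
The Poisson bracket pairs the linear forms of weight $\chi$ with those of
weight $-\chi$. So there are linear Darboux coordinates $x_i,y_i$ of weights
$\chi_i,-\chi_i$, with $y_n=E$ and $\chi_n=0$. As $S$ acts faithfully, we may
assume that $\chi_1,\ldots,\chi_s$ are linearly independent, and that
$\chi_i=\sum_{j\leq s}c_{ji}\chi_j$ with $c_{ji}\in\Q$. Then $\fs$ has the basis
\begin{equation}
\label{eq:J}
 J_j=x_jy_j+\sum_{s<i<n}c_{ji}\,x_iy_i,\qquad 1\leq j\leq s,
\end{equation}
and a monomial $x^\alpha y^\beta$ is $S$-invariant if and only if
\begin{equation}
\label{eq:inv}
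 \alpha_j-\beta_j=-\sum_{s<i<n}c_{ji}(\alpha_i-\beta_i),\qquad 1\leq j\leq s .
\end{equation}

We order the monomials as follows. The greater of two monomials is the one with
the smaller power of $y_n$, and ties are broken lexicographically with
$x_1>y_1>x_2>y_2>\cdots$. Let $\nu(f)\in\Z_{\geq0}^{2n}$ be the exponent of the
greatest monomial of a polynomial $f\neq0$. We have $\nu(fg)=\nu(f)+\nu(g)$.
If $\nu(f_1),\ldots,\nu(f_q)$ are linearly independent, then distinct monomials
in the $f_i$ have distinct values of $\nu$, and so the $f_i$ are algebraically
independent. By Gaussian elimination, $\dim L$ equals the cardinality of
$\Delta:=\nu(L\setminus\{0\})$.

Let $U\subset\Q^{2n}$ be the span of $\Delta$, $\nu(E)$ and the vectors
$\nu(J_j)=\nu(x_jy_j)$. By assumption, $\dim U\leq m$. Let $\pi$ be the
projection which forgets the coordinates $\beta_n$ and $\alpha_j,\beta_j$ for
$j\leq s$. It annihilates the $s+1$ independent vectors
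$\nu(E),\nu(J_1),\ldots,\nu(J_s)$. Hence
\[
 0\leq q:=\dim\pi(U)\leq m-s-1 .
\]
Among the coordinates retained by $\pi$ choose $q$ which form a coordinate
system on $\pi(U)$. For $v=(\alpha,\beta)\in\Delta$ let
$\lambda(v)\in\Z_{\geq0}^q$ be the list of these coordinates, and define
$\kappa(v)\in\Z_{\geq0}^s$ by $\kappa_j(v)=\min\{\alpha_j,\beta_j\}$. Writing
$|\cdot|$ for the sum of the entries, we have
\begin{equation}
\label{eq:kl}
 2|\kappa(v)|+|\lambda(v)|\leq d .
\end{equation}
The pair $(\kappa(v),\lambda(v))$ determines $v$. Indeed, $\lambda(v)$
determines $\pi(v)$. Then~\eqref{eq:inv} gives $\alpha_j-\beta_j$ for
$j\leq s$, and together with $\kappa_j(v)$ this gives $\alpha_j$ and $\beta_j$.
Finally, $\beta_n$ is found from $|v|=d$. The number of pairs in
$\Z_{\geq0}^s\times\Z_{\geq0}^{m-s-1}$ which satisfy~\eqref{eq:kl} is
$N_d(m,s)$, as one sees by adding a slack variable of weight one. This proves
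the first bound.

Let $d=2$. A non-zero $f\in L$ vanishes on $\ker E$ exactly when the coordinate
$\beta_n$ of $\nu(f)$ is positive. So we have to count the $v\in\Delta$ with
$\beta_n=0$. By~\eqref{eq:kl}, at most $s$ of them have $\kappa(v)\neq0$. For
the others, the reconstruction above expresses $v$ as a positively homogeneous
function of $\lambda(v)$ of degree one. Since $|v|=2$, we have
$\lambda(v)\neq0$, and a vector $\lambda$ and its double cannot both occur.
This leaves at most $q+\binom q2=\frac12q(q+1)$ possibilities.
\end{proof}

We can now prove Theorem~\ref{thm:main}. Let $T\subset\G_1$ be a maximal torus,
and let $\ft\subset L_2$ be the space of quadratic Hamiltonians of its Lie
algebra. Take $T_\ell$ and $\widehat\ft$ from Lemma~\ref{lem:formal}(c). That
statement shows that all the $\G_\ell$ with $\ell\geq1$ have rank $a$.
Formula~\eqref{eq:J}, applied to $T$, shows that a basis of $\ft$ together with
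$E$ is algebraically independent. These $a+1$ polynomials are the initial forms
of a basis of $\widehat\ft$ and of $H-H(o)$, and these series commute with one
another. Lemma~\ref{lem:ranks}(a) gives $a+1\leq n-r$, which proves (i).

By~\eqref{eq:Ld} each $L_d$ is stable under $T$, and so it is spanned by weight
vectors. Let $\rho$ be the rank of the group generated by all the weights which
occur in $L_2,L_3,\ldots$. Choose in these spaces weight vectors
$f_1,\ldots,f_\rho$ with linearly independent weights. There are
$g_1,\ldots,g_\rho\in\ft$ such that $\{f_i,g_i\}=f_i$, and $\{f_i,g_j\}=0$ for
$i\neq j$. As the $g_j$ commute, the matrix of brackets of the $2\rho$
polynomials $f_i,g_j$ has determinant $(f_1\cdots f_\rho)^2\neq0$. By
Lemma~\ref{lem:ranks}(b), $\rho\leq\delta$. Consequently $T$ has a subtorus $S$
of dimension $s$ which acts trivially on every $L_d$.

Let $S_\ell\subset T_\ell$ be the torus which corresponds to $S$. The algebra
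$\fg_\ell$ has a filtration with quotients $L_2,\ldots,L_{\ell+1}$, and the
adjoint action of $S_\ell$ is trivial on these quotients. A torus acts
semisimply, so $S_\ell$ acts trivially on $\fg_\ell$. Hence it is central in
$\G_\ell^\circ$. If $\delta=0$, Lemma~\ref{lem:ranks}(b) says that $\fh$ is
Abelian, and then so is every $\G_\ell^\circ$. This proves (ii).

By Lemma~\ref{lem:ranks}(a), we can apply Lemma~\ref{lem:key} to $S$, $E$ and
$L=L_{\ell+1}$. With~\eqref{eq:Ld} this gives $s<m$ and (iii). Finally, take
Darboux coordinates on $V$ with $y_n=E$. An element $f\in L_2$ commutes with
$E$, so it does not depend on $x_n$. The vector field which it induces on
$\ker E/\C X_H(o)$ has the Hamiltonian $f|_{y_n=0}$. Thus $\dim\G_{\mathrm N}$
is the dimension of the restriction of $L_2$ to $\ker E$, and (iv) follows from
the last part of Lemma~\ref{lem:key}. Theorem~\ref{thm:main} is proved.

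\begin{remark}
Lemma~\ref{lem:key} with trivial $S$ gives, after summation,
\[
 \dim\G_\ell\leq\binom{m+\ell+1}{m}-m-1,\qquad m=2n-k .
\]
This bounds the number of meromorphic first integrals without any assumption on
their brackets.
\end{remark}

\begin{remark}
In practice it is enough to find a few elements of the spaces $L_d$ and to use
Lemma~\ref{lem:ranks}(a). For example, let
\[
 H=\frac12\sum_{j=1}^np_j^2+\sum_{j=1}^{n-1}\frac{q_j^3}{q_n^2-j^2},
\]
and let $\Gamma$ be given by $q=te_n$, $p=e_n$, where $e_n=(0,\ldots,0,1)$. The
substitution $q=te_n+x+ty$, $p=e_n+y$ leads to the time-dependent Hamiltonian
\[
 \sum_{j=1}^{n-1}\frac{(x_j+ty_j)^3}{t^2-j^2}+O\bigl(\|(x,y)\|^4\bigr).
\]
So $\G_1$ is trivial. The monodromy around $t=\pm j$ has the same $2$-jet as
the time one map of the Hamiltonian $\pm(\pi\rmi/j)(x_j\pm jy_j)^3$. This jet is
unipotent, and hence $(x_j\pm jy_j)^3\in L_3$. Together with $E=y_n$ we have
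$2n-1$ algebraically independent forms, so $k\leq1$. Thus the system has no
meromorphic first integral independent of $H$.
\end{remark}

\section{Proof of Theorem~\ref{thm:class}}
\label{sec:class}

If $\delta=0$, then $n-r=m$ and $s=a$. A connected Abelian linear algebraic
group over $\C$ is the product of a torus and a vector group. Since
$N_2(m,a)=a+\frac12(m-a)(m-a+1)$, the first part of Theorem~\ref{thm:class}
follows from Theorem~\ref{thm:main} and~\eqref{eq:Ld}.

For the converse we construct Hamiltonians with controlled monodromy. To obtain
a Galois group as the closure of a monodromy group is a classical method for
linear equations, see \cite{TT}. We allow $\delta>0$, because the same
construction is used in the next section.

Fix integers $c\geq1$, $\delta\geq0$, $r\geq0$ with $c+\delta+r=n$, and
$0\leq s<c$. Put $k=c+2r$ and $m=c+2\delta$, in agreement with~\eqref{eq:md}.
Let $w=(x_1,y_1,\ldots,x_{n-1},y_{n-1})$ and $(z,\zeta)$ be canonical
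coordinates on $\C^{2n}$. Define
\[
 I_i:=x_iy_i\quad\text{for}\quad 1\leq i\leq s,\qquad
 I_i:=y_i\quad\text{for}\quad s<i<c .
\]
With one more variable $E$ of degree one, consider the graded algebra
\begin{equation}
\label{eq:B}
 \B=\bigoplus_{d\geq0}\B_d:=
 \C\bigl[E,\ I_1,\ldots,I_{c-1},\ x_i,y_i\ (c\leq i<c+\delta)\bigr].
\end{equation}
It is freely generated by $s$ elements of degree two and $m-s$ elements of
degree one. Hence $\dim\B_d=N_d(m,s)$.

Let $\Sigma$ be an initial segment of $\{1,2,\ldots\}$, possibly empty or
infinite. Let $P(z)$ be an entire function whose zeros are simple and form the
set $\Sigma$. We take a polynomial if $\Sigma$ is finite. For $j\in\Sigma$
choose a homogeneous $\mu_j\in\B$ of degree at least two and a number
$\varepsilon_j\neq0$, and put
\begin{equation}
\label{eq:model}
 H:=P(z)\zeta+Q\bigl(z,P(z)\zeta,w\bigr),\qquad
 Q(z,E,w):=\sum_{j\in\Sigma}\varepsilon_j\frac{P(z)}{z-j}\,\mu_j(E,w).
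\end{equation}
If $\Sigma$ is finite, $H$ is a polynomial. Otherwise we take $\varepsilon_j$
so small that the $j$-th term of $Q$ is bounded by $2^{-j}$ on the ball of
radius $j$, and then $H$ is entire. The functions
\begin{equation}
\label{eq:ints}
 H,\qquad I_1,\ldots,I_{c-1},\qquad x_i,\ y_i\quad(c+\delta\leq i<n)
\end{equation}
are independent first integrals with constant brackets, and they are of type
$(k,r)$. On the line $\zeta=0$, $w=0$ we have
$X_H=P(z)\,\partial/\partial z$. Hence this line contains the phase curve
$\Gamma\simeq\C\setminus\Sigma$. We take for $o$ the origin.

By the implicit function theorem, the equation $u+Q(z,u,w)=E$ has a unique
small solution $u=E-R(z,E,w)$, holomorphic near $\C\times\{0\}$. We have
\begin{equation}
\label{eq:R}
 R=Q(z,E-R,w).
\end{equation}
For each $z$, the function $R(z,\cdot)$ is a power series in the generators of
$\B$, and it has order at least two in $(E,w)$.

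\begin{proposition}
\label{prop:mon}
There are Darboux coordinates $(\theta,E,w)$ at $o$, with $\{\theta,E\}=1$, in
which $H=E$ and the other integrals~\eqref{eq:ints} keep their expressions,
such that the following holds. The group $\G_\ell$ over $\mathscr{M}(\Gamma)$
is the Zariski closure of the group of $\ell$-jets at the origin of the
monodromy maps of the system with time $z\in\C\setminus\Sigma$ and Hamiltonian
$R(z,E,w)/P(z)$.
\end{proposition}

\begin{proof}
Let $\sigma(E,w)$ be the point near $o$ on the section $z=0$ which has energy
$E$ and coordinates $w$. The flow box chart
$\Psi(\theta,E,w):=\varphi^\theta(\sigma(E,w))$ satisfies
$\Psi^\star\omega=\rmd\theta\wedge\rmd E+\sum\rmd x_i\wedge\rmd y_i$. First
integrals do not depend on $\theta$, so they have the stated form.

Near $\Gamma$ the level $H=E$ is the graph $\zeta=(E-R)/P$. Taking $z$ as the
independent variable, we obtain by implicit differentiation
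\[
 \frac{\rmd t}{\rmd z}=\frac1P\Bigl(1-\frac{\partial R}{\partial E}\Bigr),\qquad
 \frac{\rmd x_i}{\rmd z}=\frac1P\frac{\partial R}{\partial y_i},\qquad
 \frac{\rmd y_i}{\rmd z}=-\frac1P\frac{\partial R}{\partial x_i}.
\]
Put $\theta:=\int_0^z\rmd z/P-t$. Then
$\rmd\theta/\rmd z=P^{-1}\partial R/\partial E$ and $\rmd E/\rmd z=0$. So
$(\theta,E,w)$ solves the system with Hamiltonian $R/P$.

Let $\gamma$ be a loop in $\Gamma$ based at $o$, let
$t_\gamma=\int_\gamma\rmd z/P$, and let $(\theta,E,w)\mapsto(\theta',E,w')$ be
the monodromy map of this system along $\gamma$. The solution
of~\eqref{eq:ham} which starts at $\Psi(\theta,E,w)$ passes through
$\sigma(E,w)$ at time $-\theta$. After continuation along $\gamma$ it passes
through $\sigma(E,w')$ at time $t_\gamma-\theta'$. So at time $t_\gamma$ it is
at $\Psi(\theta',E,w')$. Hence the monodromy map is the germ of
$\varphi^{t_\gamma}$, continued along $\gamma$ and written in the chart $\Psi$.
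These germs induce the monodromy group of $\J^\ell$.

An element of the Picard--Vessiot field which is fixed by the monodromy group
is single-valued, and so it belongs to $\mathscr{M}(\Gamma)$. By the Galois
correspondence, the monodromy group is Zariski dense in $\G_\ell$.
\end{proof}

Now let $a,b_1,b_2,\ldots$ satisfy~\eqref{eq:list}. Take $\delta=0$, $c=m$,
$r=n-m$ and $s=a$. As the $\mu_j$ we choose distinct monomials of $\B$. We
first take $\mu_j=x_jy_j$ for $j\leq a$, then $b_1$ other monomials of degree
two, and then $b_\ell-b_{\ell-1}$ monomials of degree $\ell+1$ for each
$\ell\geq2$. Conditions~\eqref{eq:list} say exactly that this is possible. The
set $\Sigma$ is finite if $(b_\ell)$ is bounded. We take all the
$\varepsilon_j$ real and irrational.

Since $\delta=0$, the Hamiltonians $R(z,\cdot)$ commute with one another. So
the monodromy map around $z=j$ is the time one map of
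\[
 h_j:=\oint_{|z-j|=1/2}\frac{R}{P}\,\rmd z=2\pi\rmi\,\frac{R(j,\cdot)}{P'(j)} .
\]
By~\eqref{eq:model} and~\eqref{eq:R}, the initial form of $h_j$ is
$2\pi\rmi\,\varepsilon_j\mu_j$.

For $j\leq a$ we have exactly $h_j=2\pi\rmi\,\varepsilon_jx_jy_j$. As
$\varepsilon_j$ is irrational, the corresponding map generates a Zariski dense
subgroup of the torus $(x_j,y_j)\mapsto(\tau x_j,\tau^{-1}y_j)$. For $j>a$ the
quadratic part of $h_j$ depends only on $E$ and the $y_i$. So the $\ell$-jet of
the map is unipotent, and it generates a Zariski dense subgroup of the group of
$\ell$-jets of the flow of $h_j$. This group is trivial if
$\deg\mu_j>\ell+1$.

By Proposition~\ref{prop:mon}, $\G_\ell$ is the product of these commuting
groups. Its Lie algebra is spanned by the classes modulo $\fm^{\ell+2}$ of the
$h_j$ with $\deg\mu_j\leq\ell+1$. There are $a+b_\ell$ such classes, and they
are linearly independent, because their initial forms are. Hence
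$\G_\ell\simeq(\C^\star)^a\times\C^{b_\ell}$, and Theorem~\ref{thm:class} is
proved.

\begin{remark}
Every order gives a new obstruction. Fix $m\geq2$ and $\ell_0\geq1$. Take
$a=0$, $b_\ell=0$ for $\ell<\ell_0$, and $b_\ell=N_{\ell_0+1}(m,0)$ for
$\ell\geq\ell_0$. We obtain a polynomial system with $2n-m$ independent first
integrals for which all the $\G_\ell$ are Abelian, and those with $\ell<\ell_0$
are trivial. Since $N_{\ell_0+1}(m,0)>N_{\ell_0+1}(m-1,0)$,
Theorem~\ref{thm:main}(iii) in order $\ell_0$ shows that there is no further
independent meromorphic first integral.
\end{remark}

\section{Proof of Theorem~\ref{thm:sharp}}

We use the construction of Section~\ref{sec:class} with $c=k-2r$,
$\delta=n-k+r\geq1$ and $s=a-\delta$. The assumptions give $0\leq s<c$. The
following lemma reduces the problem to the second variational equations.

\begin{lemma}
\label{lem:gen}
If $\delta\geq1$ and $d\geq4$, then $\B_d$ is spanned by $\{\B_3,\B_{d-1}\}$.
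\end{lemma}

\begin{proof}
Let $\Pi_j$ be the space of forms of degree $j$ in the $2\delta$ variables
$x_i,y_i$ with $c\leq i<c+\delta$. It is an irreducible
$\mathrm{Sp}(2\delta,\C)$-module. For $i,j\geq1$ the span of $\{\Pi_i,\Pi_j\}$
is a non-zero submodule of $\Pi_{i+j-2}$, and so it equals $\Pi_{i+j-2}$.

The space $\B_d$ is the sum of the spaces $C\,\Pi_j$, where $C$ is a monomial
of degree $d-j$ in the central elements $E,I_1,\ldots,I_{c-1}$. If $j\geq2$,
then $C\,\Pi_j$ is spanned by $\{\Pi_3,C\,\Pi_{j-1}\}$. If $j\leq1$, then
$\deg C\geq3$, and so $C=C_1C_2$ with central monomials $C_1$, $C_2$ and
$\deg C_1=2$. In this case $C\,\Pi_j$ is spanned by
$\{C_1\Pi_1,C_2\Pi_{j+1}\}$.
\end{proof}

Let the $\mu_j$ be all the monomials of $\B_2$ and $\B_3$, and let all the
$\varepsilon_j$ be equal to a small parameter $\varepsilon$. We work in the
coordinates of Proposition~\ref{prop:mon}, in which the
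integrals~\eqref{eq:ints} are homogeneous polynomials. By
Lemma~\ref{lem:formal}(b), every $f\in L_d$ commutes with them. Therefore $f$
does not depend on $\theta$, on $x_i$ for $s<i<c$, or on $x_i,y_i$ for
$i\geq c+\delta$. For $i\leq s$ it depends on $x_i,y_i$ only through their
product. Hence
\begin{equation}
\label{eq:incl}
 L_d\subset\B_d\quad\text{for all}\quad d\geq2 .
\end{equation}

We claim that, for a suitable $\varepsilon$, equality holds for $d=2$ and
$d=3$. By~\eqref{eq:R}, the Taylor coefficients of $R$ are polynomials in
$\varepsilon$, and
\[
 \frac RP=\varepsilon\sum_{j\in\Sigma}\frac{\mu_j}{z-j}+O(\varepsilon^2).
\]
So the monodromy map along a simple loop around $z=j$ acts on $\J^2_o$ by an
operator which is holomorphic in $\varepsilon$ and equals
$\mathrm{Id}+2\pi\rmi\,\varepsilon X_{\mu_j}+O(\varepsilon^2)$. For small
$\varepsilon$ we write this operator as $\exp A_j(\varepsilon)$, where $A_j$ is
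holomorphic and
\[
 A_j(\varepsilon)=2\pi\rmi\,\varepsilon X_{\mu_j}+O(\varepsilon^2).
\]
The $X_{\mu_j}$ are linearly independent on $\J^2_o$. Hence so are the
$A_j(\varepsilon)$ for small $\varepsilon\neq0$.

Let $\lambda_1,\lambda_2,\ldots$ be the eigenvalues of $A_j(\varepsilon)$. For
integers $e_1,e_2,\ldots$ and $e_0\neq0$, consider the product of the numbers
$\sum_ie_i\lambda_{\varsigma(i)}-2\pi\rmi\,e_0$ over all permutations
$\varsigma$. It is a holomorphic function of $\varepsilon$ which does not
vanish at $\varepsilon=0$. We can therefore choose a small $\varepsilon\neq0$,
outside a countable set, such that for each $j$ no integer combination of the
eigenvalues of $A_j=A_j(\varepsilon)$ lies in $2\pi\rmi\,\Z\setminus\{0\}$.

Let $A_j=A'+A''$ be the decomposition into the semisimple and nilpotent parts.
The algebraic group $\G_2$ contains $\exp A_j$, and hence it contains $\exp A'$
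and all $\exp(\tau A'')$, $\tau\in\C$. Take a basis in which $A'$ is diagonal.
By the choice of $\varepsilon$, a character of the diagonal torus which is
trivial on $\exp A'$ is trivial on all $\exp(\tau A')$. So these elements lie
in the Zariski closure of the group generated by $\exp A'$. Thus $A_j\in\fg_2$
for every $j$, and
\[
 \dim L_2+\dim L_3=\dim\G_2\geq\dim\B_2+\dim\B_3 .
\]
With~\eqref{eq:incl} this proves the claim.

Lemma~\ref{lem:gen} and~\eqref{eq:Ld} now give $L_d=\B_d$ for all $d\geq2$, by
induction on $d$. Hence
\[
 \dim\G_\ell-\dim\G_{\ell-1}=N_{\ell+1}(m,s)\quad\text{for all}\quad\ell\geq1 .
\]
The restriction of $\B_2$ to $E=0$ has dimension $s+\frac12(m-s)(m-s-1)$, so
equality holds in (iv) as well. Finally,
\[
 \fg_1\simeq\B_2=
 \operatorname{span}_\C\{I_1,\ldots,I_s\}\oplus\Pi_2\oplus\mathfrak{n},
\]
where $\mathfrak{n}$ is spanned by the monomials of $\B_2$ divisible by one of
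$E,y_{s+1},\ldots,y_{c-1}$. The first summand corresponds to a central torus,
the second is $\mathrm{sp}(2\delta,\C)$, and $\mathfrak{n}$ is an ideal whose
elements act nilpotently on $V$. So $\G_1^\circ$ has rank $s+\delta=a$ and
semisimple rank $\delta$. The same holds for every $\G_\ell^\circ$, because the
kernel of $\G_\ell\to\G_1$ is unipotent. Theorem~\ref{thm:sharp} is proved.

\begin{thebibliography}{99}

\bibitem{AZ} M.~Ayoul and N.~T.~Zung, Galoisian obstructions to
non-Hamiltonian integrability, \emph{C. R. Math. Acad. Sci. Paris} 348 (2010),
1323--1326.

\bibitem{BCRS} A.~Baider, R.~C.~Churchill, D.~L.~Rod and M.~F.~Singer, On the
infinitesimal geometry of integrable systems, in \emph{Mechanics Day}, Fields
Inst. Commun. 7, Amer. Math. Soc., 1996, 5--56.

\bibitem{B} A.~Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer, 1991.

\bibitem{Ca} G.~Casale, Morales-Ramis theorems via Malgrange pseudogroup,
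\emph{Ann. Inst. Fourier} 59 (2009), 2593--2610.

\bibitem{CW} G.~Casale and J.-A.~Weil, Galoisian methods for testing
irreducibility of order two nonlinear differential equations,
\emph{Pacific J. Math.} 297 (2018), 299--337.

\bibitem{Co} T.~Combot, Necessary and sufficient conditions for meromorphic
integrability near a curve, arXiv:1704.08279.

\bibitem{KK} K.~Kaveh and A.~G.~Khovanskii, Newton-Okounkov bodies, semigroups
of integral points, graded algebras and intersection theory, \emph{Ann. of
Math.} 176 (2012), 925--978.

\bibitem{MP} A.~J.~Maciejewski and M.~Przybylska, Differential Galois
obstructions for non-commutative integrability, \emph{Phys. Lett. A} 372
(2008), 5431--5435; arXiv:nlin/0701061.

\bibitem{MP2} A.~J.~Maciejewski and M.~Przybylska, Partial integrability of
Hamiltonian systems with homogeneous potential, \emph{Regul. Chaotic Dyn.} 15
(2010), 551--563.

\bibitem{MPY} A.~J.~Maciejewski, M.~Przybylska and H.~Yoshida, Necessary
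conditions for super-integrability of Hamiltonian systems, \emph{Phys. Lett. A}
372 (2008), 5581--5587.

\bibitem{MPY2} A.~J.~Maciejewski, M.~Przybylska and H.~Yoshida, Necessary
conditions for partial and super-integrability of Hamiltonian systems with
homogeneous potential, arXiv:nlin/0701057.

\bibitem{MF} A.~S.~Mishchenko and A.~T.~Fomenko, Generalized Liouville method
of integration of Hamiltonian systems, \emph{Funct. Anal. Appl.} 12 (1978),
113--121.

\bibitem{MR} J.~J.~Morales-Ruiz and J.-P.~Ramis, Galoisian obstructions to
integrability of Hamiltonian systems I, \emph{Methods Appl. Anal.} 8 (2001),
33--95.

\bibitem{MRS} J.~J.~Morales-Ruiz, J.-P.~Ramis and C.~Sim\'o, Integrability of
Hamiltonian systems and differential Galois groups of higher variational
equations, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 40 (2007), 845--884.

\bibitem{PS} M.~van der Put and M.~F.~Singer, \emph{Galois Theory of Linear
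Differential Equations}, Springer, 2003.

\bibitem{TT} C.~Tretkoff and M.~Tretkoff, Solution of the inverse problem of
differential Galois theory in the classical case, \emph{Amer. J. Math.} 101
(1979), 1327--1332.

\bibitem{Z} S.~L.~Ziglin, Branching of solutions and nonexistence of first
integrals in Hamiltonian mechanics I, \emph{Funct. Anal. Appl.} 16 (1982),
181--189.

\end{thebibliography}
\end{document}
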